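\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fq}{{\mathfrak q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[The equation $x^2+y^3=z^{10}$]{The Equation $x^2+y^3=z^{10}$ without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Siksek showed that the only solutions of $x^2+y^3=z^{10}$ in coprime
non-zero integers are $(\pm 3,-2,\pm 1)$. Both proofs depend on substantial machine
computation. We give a proof that can be checked by hand. It rests on the fact that the
class number of $\Q(\sqrt[3]{2},\zeta_{15})$ is prime to $5$, which follows from a
discriminant bound. Neither the rank nor generators of the Mordell--Weil group of any
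genus $2$ Jacobian are needed, and no modular forms are used.
\end{abstract}
\maketitle

\section{Introduction}

We know of two determinations of the coprime integer solutions to $x^2+y^3=z^{10}$.

\smallskip

\noindent {\bf (a)} Brown \cite{Brown} combines modularity, level lowering, an
enumeration of number fields, and elliptic curve Chabauty in degree $6$.
He uses {\tt MAGMA} throughout.

\smallskip

\noindent {\bf (b)} Siksek \cite[Theorem 1]{Siksek} reduces the equation to seven curves
of genus $2$, five of them over $\Q(\sqrt[3]{2})$. For these five he computes
$2$-Selmer groups, searches for independent points on the Jacobians, and saturates the
resulting subgroups. He then applies a Mordell--Weil sieve and the Chabauty criterion
over number fields developed in his paper. He reports about $2.5$ hours of machine time.

\smallskip

Here we prove the same theorem with every calculation on the page.

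\begin{thm}\label{thm:main}
If $x$, $y$, $z$ are coprime integers with
\begin{equation}\label{eqn:main}
x^2+y^3=z^{10},
\end{equation}
then $(x,y,z)$ is one of
$(\pm 3,-2,\pm 1)$, $(\pm 1,0,\pm 1)$, $(\pm 1,-1,0)$, $(0,1,\pm 1)$.
\end{thm}

Besides textbook algebraic number theory and descent by $2$-isogeny on one elliptic
curve, we quote three general results: the Odlyzko--Poitou discriminant bound, the formula
for the descent map on a cyclic quintic cover of the line, and the fact that abelian
integrals on a $p$-adic disc can be computed termwise. Each is stated where it is used.

Section~\ref{sec:idea} outlines the argument, and Section~\ref{sec:prelim} contains the
number field input. Section~\ref{sec:chab} proves a uniqueness theorem for solutions in
a residue class modulo $5$. Section~\ref{sec:sieve} uses reciprocity to remove the
classes which that theorem does not settle. Section~\ref{sec:Fermat} deduces
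Theorem~\ref{thm:main}.

The initial factorizations, the division into cases, and the genus $2$ curves (up to
twist) are those of \cite{Siksek}, where the ratios in \eqref{eqn:known} also arise.
The idea of replacing Mordell--Weil generators by a descent at the prime of integration
is due to McCallum \cite{McCallum}, who applied it to Fermat curves of regular prime
exponent. It was developed by Poonen and Stoll \cite{PS} and by Stoll \cite{Stoll},
and the induction in Lemma~\ref{lem:div} is as in \cite[Section 2]{Stoll}.
The cyclotomic factorization in Section~\ref{sec:sieve} goes back to Kummer.
Quadratic reciprocity over number fields was applied to generalized Fermat equations by
Chen and Siksek \cite{CS}. Lemma~\ref{lem:dirichlet} is Dirichlet's descent for
exponent $5$ \cite{Dirichlet}.

\section{An Outline of the Idea}\label{sec:idea}

The difficult case of \eqref{eqn:main} leads to
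\begin{equation}\label{eqn:335}
u^3-2v^3=z^5, \qquad \gcd(u,v)=1.
\end{equation}
A solution gives a point on one of five curves of genus $2$. Suppose that two solutions
give points of the same curve at $5$-adic distance $5^{-n}$, and let $D$ be their
difference in the Jacobian. One power series shows that $D$ is divisible by $5^n$ over
the maximal unramified extension of $\Q_5$. As a certain class number is prime to $5$,
it follows that $D$ is divisible by $5^n$ globally, up to torsion. But the same power
series shows that it is not so divisible over the unramified quadratic extension
of $\Q_5$, unless $u/v\equiv\pm2\pmod 5$.

It remains to show that every solution is $5$-adically close to a known point, and that
$u/v\not\equiv\pm2$. The same class number does most of this, because it forces numbers
that are fifth powers at the primes above $5$ to be fifth powers at the primes above $2$.
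One class survives, and it is removed by quadratic reciprocity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The following notation is used throughout.

\medskip
\begin{tabular}{ll}
$\theta$, $\epsilon$, $\pi$ & $\sqrt[3]{2}$, $\theta-1$, $\theta+1$, so that $\epsilon\pi^3=3$,\\
$\omega$, $\zeta$ & primitive third and fifth roots of unity,\\
$\sqrt{-3}$, $\sqrt5$, $\varphi$ & $\omega-\omega^2$, \ $1+2(\zeta+\zeta^{-1})$, \ $(1+\sqrt5)/2$,\\
$K$, $L$, $M$ & $\Q(\theta)$, $K(\omega)$, $L(\zeta)$,\\
$k$ & the unramified quadratic extension of $\Q_5$,\\
$U$, $\Omega$ & the maximal unramified extension of $\Q_5$, and $U(\mu_5)$,\\
$\ord$ & a valuation above $5$, normalized by $\ord(5)=1$.
\end{tabular}
\medskip

Recall that $\OO_K=\Z[\theta]$ is a principal ideal domain with units $\pm\epsilon^n$,
and that $\Q(\omega,\zeta)$ has class number $1$ \cite[Theorem 11.1]{Washington}.
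An \emph{embedding} will mean an embedding $M\to\Omega$. Since $3^3\equiv2\pmod5$, each
embedding sends $L$ into $k$, and exactly one of $\theta$, $\omega\theta$,
$\omega^2\theta$ into $\Q_5$. We use two consequences of the binomial theorem.
\begin{enumerate}
\item[(B1)] In a finite extension of $\Q_5$, any $a$ with $\ord(a-1)>5/4$ is a fifth power.
\item[(B2)] If $a\in k$ and $a^5\equiv1\pmod5$, then $a\equiv1\pmod5$ and
$a^5-1\in5(a-1)(1+5\OO_k)$.
\end{enumerate}

For a unit $a$ of $\OO_U$ or of $\Z[\theta]\otimes\Z_5$, let $\ell(a)$ be
$\frac15\log a$ modulo $5$. This homomorphism kills fifth powers and roots of unity, and
$\ell(1+5b)=b$. From $\epsilon^4=-7-2\theta+6\theta^2$ we get
$\epsilon^8=1+100\theta-80\theta^2$, so
\begin{equation}\label{eqn:ell}
\ell(\epsilon)=3\theta^2.
\end{equation}

\subsection{Kummer Theory over $M$}

\begin{lem}\label{lem:h}
The class number of $M$ is prime to $5$.
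\end{lem}
\begin{proof}
The discriminants of $L$ and $\Q(\zeta)$ are $-2^43^7$ and $5^3$. So $M$, which has
degree $24$, and its Hilbert class field have root discriminant
$2^{2/3}3^{7/6}5^{3/4}<19.2$. A weak form of the unconditional Odlyzko--Poitou bound
\cite{Poitou} says that a totally imaginary field of degree $n$ and discriminant $d$ has
\[
\tfrac1n\log|d|\geq 0.577+\log 4\pi-9n^{-2/3}.
\]
For $n\geq600$ this gives $|d|^{1/n}>19.5$. Hence the class number is less than $25$,
and the $5$-part of the class group has order at most $5$. The group
$\Gal(M/\Q(\omega,\zeta))$ of order $3$ must act trivially on it. So the cube of each
class in the $5$-part comes from $\Q(\omega,\zeta)$, and is trivial.
\end{proof}

Call a non-zero element of a number field \emph{good} if its valuation at every prime
not above $5$ is divisible by $5$. If the field contains $\zeta$ and has class number
prime to $5$, class field theory gives the following principle.
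\begin{enumerate}
\item[($*$)] A good element whose fifth root generates an extension unramified
above $5$ is a fifth power.
\end{enumerate}

\begin{lem}\label{lem:kummer}
Let $\eta$ be either $\varphi$ or a unit of $L$ that is not a fifth power.
Then $\eta\notin\Omega^{*5}$ under every embedding. If $\gamma\in M^*$ is good and lies
in $\eta^\Z\Omega^{*5}$ under every embedding, then $\gamma\in\eta^\Z M^{*5}$.
\end{lem}
\begin{proof}
The valuations of $\gamma$ above $5$ are also divisible by $5$, so by
Lemma~\ref{lem:h} we may regard $\gamma$ as an element of $V=\OO_M^*/\OO_M^{*5}$.
Let $\sigma$ generate $\Gal(M/L)$, and write $\sigma\eta=\pm\eta^e$ with $e=\pm1$.
Under each embedding $\sigma$ extends to an automorphism of $\Omega/U$, so
$\sigma\gamma/\gamma^e\in\Omega^{*5}$. By ($*$), $\gamma$ lies in the $e$-eigenspace
$V_e$ of $\sigma$. Now $V_1$ and $V_1\oplus V_{-1}$ are the units of $L$ and of
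$L(\sqrt5)$ modulo fifth powers. Thus $\dim V_1=2$ and $\dim V_{-1}=3$. Note also that
an element of $U$ or $U(\sqrt5)$ that is a fifth power in $\Omega$ is already one in
that field.

Suppose $e=1$. By \eqref{eqn:ell}, applied to the conjugates of $\epsilon$, the map
$\ell:V_1\to\F_{25}$ is surjective under any embedding. It is therefore injective, and
both claims follow.

Suppose $\eta=\varphi$. On units of $U(\sqrt5)$ we have the homomorphism
$\ell'(a+b\sqrt5)=b/a \bmod 5$. As $\ell'(\varphi)=1$, the first claim holds.
The classes satisfying the hypothesis on $\gamma$ form a subspace $V'$ with
$\langle\varphi\rangle\subseteq V'\subseteq V_{-1}$, stable under
$\Gal(M/\Q(\omega,\zeta))$. The vectors of $V_{-1}$ fixed by this group come from
$\Q(\omega,\sqrt5)$, which has unit rank $1$. So the group acts non-trivially on the
plane $V_{-1}/\langle\varphi\rangle$, and hence irreducibly, as $3\nmid\#\F_5^*$.
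It suffices to show that $V'\neq V_{-1}$. The number $\beta=\varphi-\theta^2$ divides
$\varphi^3-4=\sqrt5-2$, so it is a unit. Under an embedding with $\theta\notin\Q_5$ we have
$\ell'(\beta/\sigma\beta)=2/(1-2\theta^2)\notin\F_5$. So $\beta/\sigma\beta$ lies in
$V_{-1}$ but not in $V'$.
\end{proof}

\begin{lem}\label{lem:hprime}
If $\eta$ is a unit of $L$ that is not a fifth power, then the class number of
$M'=M(\eta^{1/5})$ is prime to $5$.
\end{lem}
\begin{proof}
Otherwise, as $\Gal(M'/M)$ is a $5$-group, there is an unramified cyclic quintic
extension $H/M'$ that is Galois over $M$. An inertia group above $5$ is a complement
to $\Gal(H/M')$, so $\Gal(H/M)\cong(\Z/5\Z)^2$. Thus $H=M'(\gamma^{1/5})$ with
$\gamma\in M^*$ good. Under each embedding $\Omega(\eta^{1/5})$ has no proper unramified
extension, so it contains $\gamma^{1/5}$. Lemma~\ref{lem:kummer} now gives $H=M'$,
a contradiction.
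\end{proof}

\subsection{Admissible Ratios}
Let $r=u/v\in\PP^1(\Q)$ with $u$, $v$ coprime integers. We call $r$ \emph{admissible of
type $s\in\Z/5\Z$} if
\begin{equation}\label{eqn:adm}
u-v\theta=c\,\epsilon^s\alpha^5, \qquad c\in\Q^*,\quad \alpha\in K^*.
\end{equation}
Taking norms shows that $\epsilon\notin\Q^*K^{*5}$, so the type is well defined.
Since $\theta=\theta^{10}/8$ and $\pi=9\epsilon^{-2}\pi^{-5}$, we have six examples:
\begin{equation}\label{eqn:known}
\begin{array}{c|cccccc}
r & \infty & 0 & 1 & -1 & 2 & 5/4\\ \hline
u-v\theta & 1 & -\theta & -\epsilon & \pi & \theta\epsilon\pi & -\epsilon^3\pi\\
s & 0 & 0 & 1 & -2 & -1 & 1
\end{array}
\end{equation}
Congruences between ratios are taken in $\PP^1(\F_5)$.

\begin{lem}\label{lem:type}
Let $r$ be admissible of type $s$.
\begin{enumerate}
\item[(i)] If $r\equiv-2$, then $s=0$.
\item[(ii)] If $r'$ is admissible and $r'\equiv r\not\equiv0$, then $r'$ has type $s$.
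\end{enumerate}
\end{lem}
\begin{proof}
As $u-v\theta$ is a unit at some prime above $5$, we may take $c$ prime to $5$.
It is a unit at all primes above $5$ unless $r\equiv-2$.

(i) Let $\theta_0$ be the cube root of $2$ in $\Q_5$. Then $\ord(u-v\theta_0)$ is
positive, hence at least $5$. Embed $K$ by $\theta\mapsto\omega\theta_0$. Then
$u-v\theta\equiv u(1-\omega)\pmod{25}$, and $(1-\omega)^2=-3\omega$, so
$\ell(u-v\theta)\in\F_5$. By \eqref{eqn:ell} and \eqref{eqn:adm}, $s=0$.

(ii) We may assume $r\not\equiv-2$. After scaling by $\Z_5^*$, write
$(u',v')=(u+5a,v+5b)$. In $\F_5[\theta]=\Z[\theta]/5$,
\[
\ell\left(\frac{u'-v'\theta}{u-v\theta}\right)=\frac{a-b\theta}{u-v\theta}
\in\F_5+\frac{av-bu}{u^3-2v^3}\,(u\theta+v\theta^2).
\]
This also lies in $\F_5+3(s'-s)\theta^2$, where $s'$ is the type of $r'$. Since
$5\nmid u$, we get $av\equiv bu$, and then $s'=s$.
\end{proof}

\section{Chabauty in a Single Residue Class}\label{sec:chab}

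\begin{thm}\label{thm:unique}
Let $r$, $r'$ be admissible of the same type, with $r\equiv r'\not\equiv\pm2$.
Then $r=r'$.
\end{thm}

Fix the type $s\in\{0,\dots,4\}$, put $A=\epsilon^{2s}$, and let $J$ be the Jacobian of
\[
C:\quad W^2=1-4AX^5.
\]
An admissible ratio of type $s$ gives a point $P_r\in C(L)$ with
\begin{equation}\label{eqn:point}
W=\sqrt{-3}\,\frac{u+v\theta}{u-v\theta},\qquad
AX^5=\frac{u^3-2v^3}{(u-v\theta)^3}.
\end{equation}
Indeed, by \eqref{eqn:adm} the last fraction lies in $\epsilon^{-3s}K^{*5}$.

\subsection{Global Divisibility}
The automorphism $X\mapsto\zeta X$ makes $\Z[\zeta]$ act on $J$. The isogeny
$\lambda=1-\zeta$ has degree $5$, and $\lambda^4$ is $5$ times a unit. With
$t=A^2(1+W)/2$ the curve reads $(-AX)^5=t(t-A^2)$. The standard descent on such curves
\cite[Sections 2--3]{Schaefer} gives, for fields $F\supseteq M$, compatible homomorphisms
\[
\delta:J(F)\to F^*/F^{*5},\qquad \ker\delta=\lambda J(F),
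\]
with $\delta([P-\infty])=t(P)$ whenever $t(P)\neq0,\infty$. Since $A$ is a unit,
$\delta(J(M))$ consists of classes of good elements.

\begin{lem}\label{lem:div}
If $D\in J(M)$ lies in $5^nJ(\Omega)+J(\Omega)_{\mathrm{tors}}$ under every embedding,
then $D\in5^nJ(M)+J(M)_{\mathrm{tors}}$.
\end{lem}
\begin{proof}
If $s\neq0$, let $T=[(0,1)-\infty]$ and $\eta=A^2$. If $s=0$, let
$T=[(-1,\sqrt5)-\infty]$ and $\eta=\varphi$ (compare \cite{Greenberg}). Then
$\delta(T)=\eta$ and $5T=0$. For the latter use the function $W-1$ in the first case,
and in the second the identity
\[
W^2-5(1+2X+2X^2)^2=-4(1+X)^5.
\]
Put $\Gamma=\Z[\zeta]T$. The finite $\Z[\zeta]$-submodules of $J[5^\infty]$ are the
groups $J[\lambda^m]$, and $T\notin\lambda J(\Omega)$ by Lemma~\ref{lem:kummer}. So
$\Gamma=J(\Omega)[5^\infty]$ under every embedding.

We claim that if $D\in J(M)$ lies in $\Gamma+\lambda^mJ(\Omega)$ under every embedding,
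then $D\in\Gamma+\lambda^mJ(M)$. This is trivial for $m=0$. For $m\geq1$,
Lemma~\ref{lem:kummer} shows that $\delta(D)$ is a power of $\eta$, so
$D=iT+\lambda D_1$ with $D_1\in J(M)$. Under each embedding there is $E\in J(\Omega)$
with $\lambda(D_1-\lambda^{m-1}E)\in\Gamma$. Hence
$D_1-\lambda^{m-1}E\in J(\Omega)[5^\infty]=\Gamma$, and induction applies to $D_1$.
Torsion of order prime to $5$ is divisible by $5^n$, so the case $m=4n$ proves the lemma.
\end{proof}

\subsection{Local Integrals}
Fix an embedding. Choose $b\in\OO_k$ with $b^5\equiv4A\pmod5$ and put $x=bX$.
The curve becomes $W^2=1-Bx^5$ with $B\equiv1\pmod5$. The abelian integrals
\[
I_1(D)=\int_D\frac{dx}{2W},\qquad I_2(D)=\int_D\frac{(1-x)\,dx}{2W}
\]
define a homomorphism $I=(I_1,I_2)$ on $J(\overline{\Q}_5)$ whose kernel is the torsion
subgroup. On an open disc in $C$ they are computed by termwise integration, whatever
the reduction of $C$; see \cite[Section 3]{KRZB}.

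\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(i)] $I(J(U))$ contains $\OO_U^2$.
\item[(ii)] If $\theta\notin\Q_5$ and $D\in J(k)$, then $I_2(D)$ is integral and its
image in $\F_{25}$ has trace zero.
\item[(iii)] Let $P=(x,W)$ and $P'=(x',W')$ be points with coordinates in $\OO_k$,
congruent modulo $5^n$ for some $n\geq1$, with $1-x$ a unit. Then
\[
I([P'-P])\equiv\frac{x'-x}{2W}\,(1,\,1-x)\pmod{5^{n+1}}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $\tau^{10}+B(1-\tau^2)^5=1+5h(\tau)$. Here $h\in\OO_k[\tau]$ is even of degree at
most $10$, and its coefficients of $\tau^2$ and $\tau^4$ are $-B$ and $2B$. The formulae
\[
x=1-\tau^{-2},\qquad W=\tau^{-5}(1+5h)^{1/2}
\]
parametrize an open disc $\ord(\tau)>-1/10$ in $C$, centred at $\infty$. The integral
values of $\tau$ give exactly the points with $\ord(1-x)\leq0$. The two differentials
become $\tau^2(1+5h)^{-1/2}d\tau$ and $(1+5h)^{-1/2}d\tau$.

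Expand binomially and integrate from $0$. The term containing $5^jh^j$ acquires odd
denominators at most $10j+3$, which is less than $5^j$ for $j\geq2$. So the integrals
$F_1$, $F_2$ are power series over $\OO_k$ with coefficients tending to $0$, and modulo
$5$ only the term $j=0$ and the coefficient of $\tau^5$ in the term $j=1$ survive:
\begin{equation}\label{eqn:F}
F_1(\tau)\equiv2\tau^3+3\tau^5,\qquad F_2(\tau)\equiv\tau-\tau^5\pmod5.
\end{equation}

In (iii) the parameters of $P$ and $P'$ are units congruent modulo $5^n$, so the
statement is Taylor's formula.

For (i), put $F=(F_1,F_2)$. The map $(\tau_1,\tau_2)\mapsto F(\tau_1)+F(\tau_2)$ has
Jacobian determinant $\tau_1^2-\tau_2^2$ modulo $5$. By Hensel's Lemma, its image on
$\OO_U^2$ contains all vectors whose reduction lies in some dense open subset of
$\overline{\F}_5^{\,2}$. Every vector in $\OO_U^2$ is a sum of two of these.

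For (ii), we have $\ell(B)=\ell(4A)=-1+s\theta^2\neq0$, so $\ord(B-1)=1$. The local
ring of $\OO_k[x,W]/(W^2-1+Bx^5)$ at $(5,x-1,W)$ is therefore regular, and so factorial.
Represent $D$ by a $k$-rational divisor, and subtract the divisor of a local equation
for it in this ring. We obtain a $k$-rational divisor $\sum n_iP_i$ containing no point
with $\ord(1-x)>0$. Its points have integral parameters $\tau_i$, and
$S=\sum n_i\tau_i$ lies in $\OO_k$. By \eqref{eqn:F}, $I_2(D)$ reduces to $S-S^5$,
which has trace zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose $r\neq r'$. Put $D=[P_{r'}-P_r]\in J(L)$ and $n=\ord(uv'-u'v)-1$.
Fix any embedding. As $r\not\equiv\pm2$, both $u^3\pm2v^3$ are prime to $5$. So $W$ and
$x$ are units by \eqref{eqn:point}, as is $1-x$, since $(1-x)^5\equiv W^2$. The difference
\[
W'-W=\frac{2\sqrt{-3}\,\theta\,(uv'-u'v)}{(u-v\theta)(u'-v'\theta)}
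\]
has valuation $n+1>0$. Applying (B2) to $B(x'^5-x^5)=W^2-W'^2$ gives
$\ord(x'-x)=n\geq1$ and $5x^4(x'-x)\equiv-2W(W'-W)\pmod{5^{n+2}}$.
By Lemma~\ref{lem:local}(iii), $I(D)\in5^n\OO_k^2$ and
\begin{equation}\label{eqn:lead}
\frac{I_2(D)}{5^n}\equiv\frac{x-1}{x^4}\cdot\frac{W'-W}{5^{n+1}}\pmod5.
\end{equation}

By Lemma~\ref{lem:local}(i), $D$ satisfies the hypothesis of Lemma~\ref{lem:div}.
Taking the trace from $M$ to $L$ in its conclusion gives
$4D\in5^nJ(L)+J(L)_{\mathrm{tors}}$. Now choose an embedding with $\theta\notin\Q_5$.
By Lemma~\ref{lem:local}(ii), the residue \eqref{eqn:lead} has trace zero.

We compute this trace. Work in $\F_{25}$, with $\bar a=a^5$ and $\beta=u-v\theta$.
From \eqref{eqn:point},
\[
x^{-4}=\frac{x}{\bar x}=\frac{\beta^3}{\bar\beta^3},\qquad
1-x=\overline{W}^{\,2}=-\frac{3(u+v\bar\theta)^2}{\bar\beta^2},\qquad
\frac{W'-W}{5^{n+1}}\in\F_5^*\cdot\frac{\sqrt{-3}\,\theta}{\beta^2}.
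\]
As $\bar\beta^5=\beta$, the residue \eqref{eqn:lead} is a non-zero $\F_5$-multiple of
$\sqrt{-3}\,\theta(u+v\bar\theta)^2$. Since $\theta\bar\theta=\theta^6=4$, the trace of
this element is
\[
\sqrt{-3}\,(\theta-\bar\theta)(u^2-4v^2).
\]
This is non-zero because $r\not\equiv\pm2$, a contradiction.
\end{proof}

\section{Sieving by Reciprocity}\label{sec:sieve}

Let $(u,v,z)$ solve \eqref{eqn:335}. Working modulo $4$ and $9$ shows that $u$ is odd
and $z$ is prime to $6v$. So $u-v\theta$ is coprime to $u^2+uv\theta+v^2\theta^2$, and
$r=u/v$ is admissible, with $c=1$ in \eqref{eqn:adm}.

\begin{thm}\label{thm:sieve}
If $r=u/v$ comes from a solution of \eqref{eqn:335}, then $r\not\equiv\pm2$.
If moreover $r\equiv0$, then $r$ has type $1$.
\end{thm}

This is the combination of Lemmas~\ref{lem:cusp}, \ref{lem:odd} and \ref{lem:quad} below.

\subsection{Fifth Powers}
Let $\eta=(\omega\theta-1)/(\omega^2\theta-1)$ and $M'=M(\eta^{1/5})$.
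By \eqref{eqn:ell}, $\ell(\eta)\neq0$, so Lemma~\ref{lem:hprime} applies.
For $r$ admissible of type $s$, put
\[
t_r=-\omega^2\,\frac{u-v\omega\theta}{u-v\omega^2\theta},\qquad\text{so that}\qquad
1-t_r=-\omega\,\frac{u-v\theta}{u-v\omega^2\theta}.
\]
Then $t_r\in\eta^sL^{*5}$, and $1-t_r$ is a unit times a fifth power. Define
\[
f(Y)=\frac{(1-\zeta Y)(1-\zeta^{-1}Y)}{(1-\zeta^2Y)(1-\zeta^{-2}Y)}
=\frac{1-\sqrt5\,g(Y)}{1+\sqrt5\,g(Y)},\qquad g(Y)=\frac{Y}{2Y^2+Y+2}.
\]
Note that $f(1/Y)=f(Y)$. If $Y^5=t_r$, then $f(Y)$ is good in $M(Y)$. Indeed, take a
prime not above $5$. If $Y$ is not integral there, $f(Y)$ is a unit. If $Y$ is integral,
at most one of the five numbers $1-\zeta^iY$ is a non-unit, and their product is $1-t_r$.

\begin{lem}\label{lem:cusp}
No admissible ratio satisfies $r\equiv-2$.
\end{lem}
\begin{proof}
Such a ratio has type $0$ by Lemma~\ref{lem:type}, so $t_r=Y^5$ with $Y\in L$.
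Under an embedding sending $\omega\theta$ or $\omega^2\theta$ into $\Q_5$, either $Y$
or $1/Y$ is divisible by $5$, so $f(Y)\in\Omega^{*5}$ by (B1). Under an embedding sending
$\theta$ into $\Q_5$ we have $\ord(1-t_r)\geq5$. Then $\ord(1-Y)\geq4$ by (B2), so
$f(Y)\in f(1)\Omega^{*5}=\varphi^{-2}\Omega^{*5}$. Both kinds of embedding occur.
But by Lemma~\ref{lem:kummer} the exponent of $\varphi$ must be the same modulo $5$
under all embeddings.
\end{proof}

Thus $t_r$ and $1-t_r$ are always units above $5$. Since
$2Y^2+Y+2=2(Y-1)^2+5Y$, the denominator of $g(Y)$ is a unit above $5$ whenever
$Y^5=t_r$. Put
\[
\Delta(Y)=g(\zeta Y)-g(\zeta^{-1}Y),
\]
and let $e(r)$ be $1$ if $u$ is odd and $-1$ if $u$ is even.

\begin{lem}\label{lem:rec}
Let $r_i$ be admissible, let $Y_i\in M'$ satisfy $Y_i^5=t_{r_i}$, and let $n_i\in\Z$.
If $\ord\bigl(\sum n_i\Delta(Y_i)\bigr)>3/4$ at every prime of $M'$ above $5$, then
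$\sum n_ie(r_i)\equiv0\pmod5$.
\end{lem}
\begin{proof}
Above $5$ we have $f\equiv\exp(-2\sqrt5\,g)\pmod{5\sqrt5}$. By (B1), the good element
\[
\gamma=\prod_i\bigl(f(\zeta Y_i)/f(\zeta^{-1}Y_i)\bigr)^{n_i}
\]
is a fifth power at all these primes. By Lemma~\ref{lem:hprime} and ($*$),
it is a fifth power in $M'$.

Since $\eta\equiv1\pmod\theta$, the primes of $M'$ above $2$ have residue field
$\F_{16}=\F_2(a)$, where $a^4=a+1$. Choose a reduction map with $\omega\mapsto a^5$ and
$\zeta\mapsto a^3$, and let $\chi(a^m)=m \bmod 5$. We have $t_r\equiv\omega^{2e(r)}$,
so a fifth root of $t_r$ reduces to some $\omega^{e(r)}\zeta^j$. Directly,
\[
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
1-\omega\zeta^j&a^{10}&a^2&a^{12}&a^3&a^8\\
\chi(f(\omega\zeta^j))&0&1&2&3&4
\end{array}
\]
As $f(1/Y)=f(Y)$, it follows that $\chi(f(\omega^e\zeta^j))=ej$ for $e=\pm1$.
Hence $0=\chi(\gamma)=2\sum n_ie(r_i)$.
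\end{proof}

\begin{lem}\label{lem:odd}
Let $r$ be admissible of type $s$ with $u$ odd. Then $r\not\equiv2$, and if $r\equiv0$
then $s=\pm1$.
\end{lem}
\begin{proof}
If $r\equiv2$, then $t_r/t_2\in L^{*5}$ by Lemma~\ref{lem:type}, and
$t_r\equiv t_2\pmod5$. By (B2), $t_r$ and $t_2$ have fifth roots congruent modulo $5$.
Lemma~\ref{lem:rec} gives $e(r)=e(2)=-1$, a contradiction.

Let $r\equiv0$. Then $t_r\equiv t_{5/4}\equiv t_0=-\omega\pmod5$. Put $Y_0=-\omega^2$,
a fifth root of $t_0$, and let $Y_0Z$ be a fifth root of $t_{5/4}$. Comparing types and
using (B2), we find a fifth root $Y$ of $t_r$ with $Y\equiv Y_0Z^s\pmod5$.

Fix a prime above $5$, and work modulo elements with $\ord>3/4$. Since
$(Z-1)^5\equiv Z^5-1\equiv0\pmod5$, both $Z-1$ and $\zeta-1$ lie in the ideal
$\{\ord\geq1/5\}$, whose fourth power is zero. Using series truncated after degree $3$,
write $Z=\exp\mu$ and $\zeta=\exp\kappa$. For $h$ in this ideal,
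\[
g(Y_0\exp h)=\bigl(3+2\sqrt{-3}\,h+h^2+2\sqrt{-3}\,h^3\bigr)^{-1}
=2+2\sqrt{-3}\,(h-h^3).
\]
Hence $\Delta(Y_0Z^m)=4\sqrt{-3}\,(\kappa-\kappa^3-3m^2\mu^2\kappa)$ for all $m\in\Z$,
and so
\[
\Delta(Y)=s^2\Delta(Y_0Z)+(1-s^2)\Delta(Y_0).
\]
By Lemma~\ref{lem:rec}, $1=e(r)\equiv s^2e(5/4)+(1-s^2)e(0)=2s^2-1\pmod5$.
\end{proof}

\subsection{Squares}

\begin{lem}\label{lem:quad}
No solution of \eqref{eqn:335} with $5\mid u$ has type $-1$.
\end{lem}
\begin{proof}
Suppose $u-v\theta=\epsilon^{-1}\alpha^5$. Put $\nu=z/\alpha^3$, a unit above $2$
and $3$, and
\begin{equation}\label{eqn:Lambda}
\Lambda=4\epsilon^3\nu^5=1+3\left(\frac{u+v\theta}{u-v\theta}\right)^2.
\end{equation}
Let $\varpi=1+\theta^2$, a prime of norm $5$. We have $\theta\equiv-1\pmod\pi$ and
$\theta\equiv3\pmod\varpi$. Write $\Lambda=\gamma_i\xi_i^5$ in two ways:
\[
\begin{array}{c|cccc}
i&\xi_i&\gamma_i&1-\gamma_i&d_i\\ \hline
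1&-\theta\epsilon\nu&-\theta\epsilon^{-2}&7+5\theta+4\theta^2=\pi^2/\epsilon&-\pi\\
2&\theta\nu/\pi&\theta\pi^5\epsilon^3&13-3\theta-6\theta^2=-(\epsilon\varpi)^3&\pi\varpi
\end{array}
\]
Here $d_i$ is $-3(1-\gamma_i)$ up to squares. We apply the product formula to the
quadratic Hilbert symbols $(d_i,1-\xi_i)$ over $K$.

\emph{Primes $\fq\nmid2d_i$.} The symbol is $1$ if $1-\xi_i$ has even valuation.
By \eqref{eqn:Lambda}, a negative valuation of $\xi_i$ is even. If
$\xi_i\equiv1\pmod\fq$, then $-3(1-\gamma_i)\equiv-3(1-\Lambda)$ is a non-zero square
modulo $\fq$, and the symbol is again $1$.

\emph{The real place.} Both symbols are $1$, since $\xi_1<0$ and $d_2>0$.

\emph{The prime $\pi$.} Here $\Lambda\equiv1\pmod{\pi^3}$ and
$\epsilon\equiv\nu\equiv1\pmod\pi$. So $\xi_1^5\equiv1+\pi^2$ and
$1-\xi_1\equiv\pi^2\pmod{\pi^3}$, which makes $1-\xi_1$ a square. Up to squares,
$d_2=-\pi$ and $1-\xi_2=\pi$. Both symbols are $1$.

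\emph{The prime $\varpi$, for $i=2$.} As $5\mid u$, we have
$\xi_2\equiv\xi_2^5\equiv\Lambda\equiv4$. So $1-\xi_2\equiv2$, and the symbol is $-1$.

At the remaining prime $\theta$ we must therefore have
\begin{equation}\label{eqn:opp}
(d_1,1-\xi_1)_\theta=1,\qquad (d_2,1-\xi_2)_\theta=-1.
\end{equation}
We show instead that these two symbols are equal. The symbol of two units at $\theta$
depends only on their classes in $(\OO_K/4)^*$, a group of exponent $8$. In this group
$\nu=(\nu^5)^5=\epsilon m$, where $m=(u^3-2v^3)(u-v\theta)$. Thus
\[
1-\xi_1\equiv1+(2+\theta+2\theta^2)m,\qquad
1-\xi_2\equiv1+(\theta+2\theta^2)m\pmod4.
\]
If $v\equiv2u\pmod4$, then $m\equiv1+2\theta$ and this pair is congruent to
$\epsilon$, $\pi$. If $v\equiv-u\pmod 4$, then $m\equiv-\pi$ and it is congruent to
$\pi\varpi$, $\epsilon\pi^2$. Adding $2$ to $v$ multiplies both entries by
$\rho=1-2\theta^2$ modulo $4$. Here $\rho$ is a prime of norm $-31$, with
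$\theta\equiv4\pmod\rho$. The product formula evaluates the six symbols that occur:
\[
\begin{array}{c|cc|cc|cc}
&(d_1,\epsilon)&(d_2,\pi)&(d_1,\pi\varpi)&(d_2,\epsilon)&(d_1,\rho)&(d_2,\rho)\\ \hline
\text{other places giving $-1$}&\text{none}&\text{none}&\pi&\varpi&\infty,\pi,\rho&\pi,\varpi,\rho\\
\text{value at $\theta$}&1&1&-1&-1&-1&-1
\end{array}
\]
The values agree in each pair, contradicting \eqref{eqn:opp}.
\end{proof}

\section{The Equation of Signature $(2,3,10)$}\label{sec:Fermat}

We now prove Theorem~\ref{thm:main}, starting from $(x+z^5)(x-z^5)=-y^3$.
The case of odd $y$ needs one classical lemma.

\begin{lem}\label{lem:dirichlet}
There are no coprime integers $P$, $Q$ with $Q\neq0$ and $50\mid Q$ such that
$P^2-5Q^2$ and the part of $Q$ prime to $30$ are both fifth powers.
\end{lem}
\begin{proof}
Take such a pair with $|Q|$ minimal. In $\Z[\varphi]$ we have
$P+Q\sqrt5=\varphi^i\gamma^5$ with $0\leq i\leq4$. Modulo $5$, both $P+Q\sqrt5$ and
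$\gamma^5$ are rational, while $(2\varphi)^i\equiv1+i\sqrt5$. So $i=0$. Then
$\gamma\equiv1\pmod2$, so $\gamma=p+q\sqrt5$ with $p$, $q$ coprime integers of opposite
parity and $5\nmid p$. Now $Q=5qR$, where
\[
R=p^4+10p^2q^2+5q^4=(p^2+5q^2)^2-5(2q^2)^2
\]
is prime to $30q$. Hence $R$ is a fifth power, $10\mid q$, and $(p^2+5q^2,2q^2)$ is
another such pair, with $0<2q^2<|Q|$.
\end{proof}

\subsection{Case I: $y$ is odd}
The two factors are odd and coprime, so $x\pm z^5=(c\pm d)^3$ with $c$, $d$ coprime
integers of opposite parity. Then $y=d^2-c^2$ and
\[
z^5=d(d^2+3c^2).
\]
We show that $cd=0$. This gives the solutions $(0,1,\pm1)$ and $(\pm1,-1,0)$.
Suppose then that $cd\neq0$.

\medskip

\noindent{\bf Case I.1: $3\nmid d$.}
Here $d=a^5$ and $a^{10}+3c^2=b^5$ with $a$, $b$ coprime and $b\equiv a^2\equiv1\pmod3$.
So $3c^2=(b-a^2)\Phi$, where $\Phi=b^4+b^3a^2+\dots+a^8$ is positive and
$\gcd(b-a^2,\Phi)$ divides $5$. As $\Phi\equiv2\pmod3$, it is $5$ times a square.
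For $X=25(b+a^2)^2/(b-a^2)^2$ we have $X^2+50X+125=2000\,\Phi/(b-a^2)^4$. This gives a
rational point with $X\neq0$ on
\[
E:\quad Y^2=X(X^2+50X+125).
\]
Apply descent by $2$-isogeny \cite[Chapter III]{ST}. On the isogenous curve
$Y^2=X(X^2-25X+125)$ all real points have $X\geq0$, so only the square classes $1$ and
$5$ occur. On $E$ the classes that occur form a subgroup of $\langle-1,5\rangle$
containing $5$. The class $-1$ does not occur, since for coprime $m$, $n$ the number
\[
-m^4+50m^2n^2-125n^4=500n^4-(m^2-25n^2)^2
\]
is $3$ modulo $4$ or $20$ modulo $32$. So $E$ has rank $0$. It has good reduction
at $3$ and $\#E(\F_3)=2$. Hence $E(\Q)=\{\infty,(0,0)\}$, a contradiction.

\medskip

\noindent{\bf Case I.2: $3\mid d$.}
Here $d=81a^5$, and $c^2+3^7a^{10}$ is a fifth power prime to $6$. So
$c+27a^5\sqrt{-3}$ is a fifth power in $\Z[\omega]$. Its fifth root is $1$ modulo $2$,
so equals $m+n\sqrt{-3}$ with $m$, $n$ coprime integers of opposite parity and
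$3\nmid m$. Then
\[
27a^5=n\Psi,\qquad \Psi=5m^4-30m^2n^2+9n^4.
\]
If $5\nmid n$, then $n/27$ and $\Psi$ are fifth powers. So $n^4\equiv16\pmod{25}$, and
$\Psi\equiv19+5m^2(m^2-n^2)\equiv19$ or $4\pmod{25}$. But the fifth powers modulo $25$
are $0$, $\pm1$, $\pm7$. If $5\mid n$, then $5n/27$ and
\[
\Psi/5=(m^2-3n^2)^2-5(6n^2/5)^2
\]
are fifth powers, contradicting Lemma~\ref{lem:dirichlet}.

\subsection{Case II: $y$ is even}
Now $x$ and $z$ are odd, and we choose the sign of $x$ so that $4\mid x-z^5$.
Then $x+z^5=2u^3$ and $x-z^5=4v^3$ with $u$, $v$ coprime. So $x=u^3+2v^3$, $y=-2uv$,
and \eqref{eqn:335} holds.

Let $r=u/v$. By Theorem~\ref{thm:sieve}, $r$ is congruent to one of $\infty$, $1$,
$-1$, $5/4$. It also has the same type as that ratio in \eqref{eqn:known}, by
Lemma~\ref{lem:type} in the first three cases and by Theorem~\ref{thm:sieve} in the last.
Theorem~\ref{thm:unique} gives $r\in\{\infty,1,-1,5/4\}$. For $r=-1$ and $r=5/4$ we have
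$u^3-2v^3=\pm3$, which is not a fifth power. The ratio $\infty$ gives $(\pm1,0,\pm1)$,
and the ratio $1$ gives $(\pm3,-2,\pm1)$. This proves Theorem~\ref{thm:main}. \qed

\bigskip

\noindent{\bf Remark.}
Siksek finds all $K$-rational points on his five curves, and his criterion applies to
general curves over number fields. The argument here is special to \eqref{eqn:main}, and
treats only the points with $u/v\in\PP^1(\Q)$. He points out at the end of \cite{Siksek}
that these are the only ones required.

\begin{thebibliography}{99}

\bibitem{Brown} D. Brown,
\emph{Primitive integral solutions to $x^2+y^3=z^{10}$},
Int. Math. Res. Not. (2012), 423--436; arXiv:0911.2932.

\bibitem{CS} I. Chen and S. Siksek,
\emph{Perfect powers expressible as sums of two cubes},
J. Algebra \textbf{322} (2009), 638--656.

\bibitem{Dirichlet} G. Lejeune Dirichlet,
\emph{M\'emoire sur l'impossibilit\'e de quelques \'equations ind\'etermin\'ees du
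cinqui\`eme degr\'e}, J. Reine Angew. Math. \textbf{3} (1828), 354--375.

\bibitem{Greenberg} R. Greenberg,
\emph{On the Jacobian variety of some algebraic curves},
Compositio Math. \textbf{42} (1981), 345--359.

\bibitem{KRZB} E. Katz, J. Rabinoff and D. Zureick-Brown,
\emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil
rank}, Duke Math. J. \textbf{165} (2016), 3189--3240.

\bibitem{McCallum} W. G. McCallum,
\emph{On the method of Coleman and Chabauty},
Math. Ann. \textbf{299} (1994), 565--596.

\bibitem{Poitou} G. Poitou,
\emph{Sur les petits discriminants},
S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77), exp. no. 6.

\bibitem{PS} B. Poonen and M. Stoll,
\emph{Most odd degree hyperelliptic curves have only one rational point},
Ann. of Math. \textbf{180} (2014), 1137--1166.

\bibitem{Schaefer} E. F. Schaefer,
\emph{Computing a Selmer group of a Jacobian using functions on the curve},
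Math. Ann. \textbf{310} (1998), 447--471.

\bibitem{Siksek} S. Siksek,
\emph{Explicit Chabauty over number fields},
arXiv preprint, October 2010; Algebra Number Theory \textbf{7} (2013), 765--793.

\bibitem{ST} J. H. Silverman and J. Tate,
\emph{Rational Points on Elliptic Curves}, Springer, 1992.

\bibitem{Stoll} M. Stoll,
\emph{Chabauty without the Mordell--Weil group}, arXiv:1506.04286.

\bibitem{Washington} L. C. Washington,
\emph{Introduction to Cyclotomic Fields}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
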